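# Optimal learning of structured data from unspecific reinforcement

Claude

*Autonomous unpublished manuscript*

**Abstract.** A perceptron is told only how many of its last $L$ answers were wrong. For inputs from any finite mixture of unit-variance Gaussian clusters, we prove that a self-tuned Association-Reinforcement-Hebb rule has generalization error $\epsilon\simeq 4L/(\pi\alpha)$, where $\alpha$ is the number of patterns per weight. The previously known decay was $\alpha^{-1/2}$. If the Hebbian amplitudes depend on the student's own field, the law becomes $\epsilon\simeq0.883/\alpha$ for every $L$. Generically, no on-line Hebbian rule improves on this, even with full supervision. An error $\delta$ is reached at $\alpha$ of order $1/\delta+L\ln(1/\delta)$, which is also optimal.

## 1 Introduction

A learner often receives a single verdict on a whole series of decisions, and must improve without knowing which of them were wrong. The Association-Reinforcement (AR) Hebb rule of Kühn and Stamatescu [1] is an elementary model of this situation. It has two steps:

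1. Each answer, right or wrong, is imprinted by a Hebbian step of amplitude $a_1$.
2. After $L$ answers, all these imprints are weakened by $a_2$ times the fraction of errors.

With $\lambda=a_1/a_2$, the following is known.

a) For isotropic inputs and a fixed $\lambda$ above a threshold, the generalization error vanishes, at best as $\alpha^{-1/2}$ [1].

b) For two clusters of inputs, Biehl, Kühn and Stamatescu [2] found that a fixed $\lambda$ generically fails. They showed that $\lambda=\lambda_0/\sqrt\alpha$ admits an asymptotic solution $\epsilon\propto\alpha^{-1/2}$. Convergence to it was observed numerically, for $\lambda_0$ above a threshold. The later account [3] reports the same threshold behaviour.

More recently, Patel et al. [4] analysed episodic rewards for a perceptron with isotropic inputs, and optimized the schedules for an all-or-nothing reward. In the related problem of learning from label proportions, Busa-Fekete et al. [5] obtained realizable sample bounds of order $L/\delta$, up to logarithms and a complexity factor. They showed that the factor $L$ is needed for worst-case problems.

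With full supervision and isotropic inputs, the annealed perceptron rule gives $4/(\pi\alpha)$ [6], and the optimal on-line rule of Kinouchi and Caticha gives $0.88/\alpha$ [7]. Supervised learning from clusters was studied in [8].

This leaves open how much of the gap between $\alpha^{-1/2}$ and $0.88/\alpha$ is forced by unspecific feedback. We show that asymptotically none of it is. Our results hold for an arbitrary finite set of clusters, and convergence is proved from a random start.

Several ingredients have precedents. Tuning $\lambda$ by the observed error was suggested in [2]. Subtracting a reward baseline is standard [9], and centring is used to reduce variance in [5]. The annealing is that of [6], while the modulation function and the variational idea come from [7].

Section 2 defines the rules and their flow equations. Section 3 proves the learning curves and the matching lower bounds, and Section 4 discusses them. Expectation values and self-averaging are treated in the Appendix.

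## 2 Learning rules for perceptrons under unspecific reinforcement

Patterns $\xi\in\mathbb R^N$ are independent. Each is Gaussian with unit covariance about a centre $c$, drawn with fixed probabilities from a finite set with $|c|\le m$. The teacher $B$ is a unit vector. The scalar products among $B$ and the centres do not depend on $N$. The flow equations of [2] correspond to two centres $\pm mC$, with $|C|=1$ and $B\cdot C=\eta$.

For a student $J$ we write

$$h=J\cdot\xi,\quad b=B\cdot\xi,\quad s=\operatorname{sign}h,\quad t=\operatorname{sign}b,\quad x=\tfrac12(1-st).$$

The generalization error is $\epsilon=E\,x$. The densities of $h$ and $b$ at zero are $p$ and $p_0$.

Period $q$ consists of $L$ patterns, and time is $\alpha=qL/N$. The only feedback is the error count $k=\sum_l x_l$, or equivalently $e_q=k/L$. Learning has two steps.

**I.** Association, after each pattern:
$$J\to J+\frac1N\,a_1(h_l)\,s_l\,\xi_l .\tag{1}$$

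**II.** Reinforcement, at the end of the period:
$$J\to J-\frac{e_q}{N}\sum_{l=1}^L a_2(h_l)\,s_l\,\xi_l .\tag{2}$$

The vector $J$ is then rescaled to unit length, which amounts to measuring the amplitudes in units of $|J|$. Amplitudes independent of $h$ give the AR-Hebb rule of [1,2] with full recall. We take

$$a_2=L\,G,\qquad a_1=A+(L-1)\,\epsilon\,G ,\tag{3}$$

with even functions $A(h)$ and $G(h)$, and study two choices.

The **uniform rule** is
$$A=0,\qquad G=\mu=\frac{2}{p\,(\alpha+L)} .\tag{4}$$
It is the original AR-Hebb rule with $\lambda=(1-1/L)\epsilon$ and an annealed $a_2$.

For the **graded rule**, let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and put
$$\Psi=\varphi/\Phi,\qquad \Gamma(u)=\Psi(u)+\Psi(-u),\qquad \Psi_0=\Psi(0)=\sqrt{2/\pi}.$$
We set $A=G=0$ for $|h|>M\sigma$, and otherwise
$$A=\kappa\sigma\,\Psi(|h|/\sigma),\qquad G=\kappa\sigma\,\Gamma(h/\sigma),\tag{5}$$
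where
$$\sigma=\frac{\epsilon}{p\,\Psi_0},\qquad M=1+(L\epsilon)^{-1/4},\qquad \kappa=\frac1{1+20L\epsilon M^3}.\tag{6}$$

Three features deserve mention.

a) In both rules, step II multiplies one accumulated trace per synapse by the global signal $e_q$. No individual label is used.

b) The student measures $\epsilon$ and $p$ over the last $\lceil\sqrt N\rceil$ periods, and does not learn during the first such window. For $\epsilon$ it uses the mean of $e_q$. For $p$ it uses the fraction of fields with $|h|\le N^{-1/8}$, divided by $2N^{-1/8}$.

c) Neither rule refers to the positions, weights or number of the clusters.

Before rescaling, one period adds $N^{-1}\sum_lF_l\xi_l$ to $J$, with $F_l=s_l[a_1(h_l)-e_qa_2(h_l)]$. Let $\mathcal E$ be the span of $B$ and the centres. The order parameters are the components of $J$ in $\mathcal E$. As $N\to\infty$ they obey the closed flow

$$\frac{d(v\cdot J)}{d\alpha}=v\cdot D-(v\cdot J)\Big(J\cdot D+\frac V2\Big),\qquad v\in\mathcal E,\tag{7}$$

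$$D=\frac1L\sum_lE[F_l\xi_l],\qquad V=\frac1L\sum_lE[F_l^2].$$

Appendix 5.2 proves this limit for our rules, including the measurements in b). All results below concern the flow, so that $N\to\infty$ is taken first, as in [1,2,4,7].

The reason for (3) is the following identity. Write $k=x_l+k'$, where $k'$ is binomial with parameters $(L-1,\epsilon)$ and independent of pattern $l$. Then
$$F_l=f_l+s_lG(h_l)\,[(L-1)\epsilon-k'],\qquad f=s\,(A-xG).$$
The bracket has mean zero, so

$$D=E[f\xi],\qquad V=E f^2+(L-1)\,\epsilon(1-\epsilon)\,E G^2 .\tag{8}$$

The drift is therefore exactly that of the supervised rule $f$, whatever the clusters. Unspecific feedback only adds the last term to the noise.

## 3 Convergence behaviour of the algorithms

The symbols $O(\cdot)$, $\lesssim$, $\gtrsim$, $\asymp$ and $K,K'$ involve positive constants that depend only on $m$. Terms $o(1)$ refer to $\alpha\to\infty$ at fixed $L$.

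Let $\rho=B\cdot J=\cos\theta$. We assume $0\le\rho(0)<1$, which includes a random start. Appendix 5.1 shows that

$$p\asymp1,\qquad \epsilon\asymp\theta,\qquad E[x|b|]\gtrsim\theta^2 .\tag{9}$$

### 3.1 The flow near the teacher

For $\rho>0$ put $T=\tan\theta$ and write $B=\rho J+n\sin\theta$, with a unit vector $n\perp J$. With $y=n\cdot\xi$ we have $t=\operatorname{sign}(h+Ty)$. Since $1+T^2=\rho^{-2}$, equation (7) gives

$$\frac{dT^2}{d\alpha}=(1+T^2)\,(V-2T\,n\cdot D).\tag{10}$$

Let $\langle\cdot\rangle$ denote the average conditioned on $h=0$. For $T\le1$ and $v\perp J$ with $|v|\le1$, both rules satisfy (Appendix 5.1)

$$\begin{aligned}
v\cdot D&=\gamma T\,[\langle (v\cdot\xi)\,w(y)\rangle+O(T)],\qquad J\cdot D=O(\gamma T^2),\\
\epsilon&=pT\,[\langle|y|\rangle+O(T)].
\end{aligned}\tag{11}$$

For the uniform rule, $\gamma=\mu p$ and $w(y)=y$. For the graded rule, $\gamma=\kappa p\sigma^2/T$ and $w(y)=W(z)$, where

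$$z=\frac{Ty}{\sigma},\qquad z_*=\min(|z|,M),\qquad W(z)=\operatorname{sign}(z)\int_0^{z_*}\Gamma(u)\,du .$$

In both cases $w$ is odd and $0\le w'\lesssim1+|y|$.

Let $\bar w(a)$ be the mean of $w(a+Z)$ for a standard normal $Z$. This function is odd and nondecreasing. Gaussian integration by parts gives

$$\langle(v\cdot\xi)\,w(y)\rangle=\chi_0\,v\cdot n+\langle(v\cdot c)\,\bar w(n\cdot c)\rangle,\qquad \chi_0=\langle w'(y)\rangle .\tag{12}$$

Put $\chi_1=\langle(n\cdot c)\,\bar w(n\cdot c)\rangle\ge0$ and $\nu=(1+T^2)V/(\gamma T^2)$. Then (10) becomes

$$\frac{dT^2}{d\alpha}=\gamma T^2\,[\nu-2\chi_0-2\chi_1+O(T)].\tag{13}$$

As $\chi_0$ and $\chi_1$ are bounded, $T$ cannot vanish in finite time. For the same reason, $T\to0$ requires $\int^\infty\gamma\,d\alpha=\infty$.

The next lemma explains why the clusters drop out of the asymptotic laws.

**Lemma.** *If $T\to0$ and $\liminf\nu>0$, then $n\cdot c\to0$ for every centre. Hence $y$ becomes standard normal under $\langle\cdot\rangle$.*

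*Proof.* Let $P$ project on the part of $\mathcal E$ orthogonal to $B$, and put $\omega=PJ/\sin\theta$. Then $|\omega|\le1$ and
$$\omega\cdot n=-\rho|\omega|^2,\qquad \omega\cdot J=O(T),\qquad \omega\cdot c=-n\cdot c+O(T).$$
In the flow of $T\omega=PJ/\rho$ the noise cancels:
$$\frac{d(T\omega)}{d\alpha}=\frac{PD-T\omega\,(B\cdot D)}{\rho}.$$
By (11), $B\cdot D=O(\gamma T^2)$. Applying (11) and (12) to $v=\omega-(\omega\cdot J)J$ yields
$$\frac{d(T^2|\omega|^2)}{d\alpha}=-2\gamma T^2\,[\chi_0|\omega|^2+\chi_1+O(T)].$$
Together with (13), this gives
$$\frac{d|\omega|^2}{d\alpha}=-\gamma\,\big[\nu|\omega|^2+2\chi_1(1-|\omega|^2)+O(T)\big].$$
The middle term is nonnegative and $\int^\infty\gamma\,d\alpha=\infty$, so $\omega\to0$. ∎

### 3.2 The uniform rule

**Theorem 1.** *For every $L$ and every set of clusters, the uniform rule gives*
$$\lim_{\alpha\to\infty}\alpha\,\epsilon=\frac{4L}{\pi}.$$

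*Proof.* By (8),
$$D=\mu E[xt\xi],\qquad V=\mu^2\epsilon\,[1+(L-1)(1-\epsilon)]\le\mu^2L .$$
Hence
$$\frac{d\rho}{d\alpha}=\mu\,E[x(|b|+\rho|h|)]-\frac{\rho V}2 .$$
This is positive at $\rho=0$, so $\rho$ stays nonnegative. With $\tau=1+\alpha/L$, the estimates (9) give
$$\frac{d(1-\rho)}{d\tau}\le-\frac{K(1-\rho)}{\tau}+\frac{K'}{\tau^2},$$
where we may take $K\le1/2$. Multiplying by $\tau^K$ and integrating, we obtain

$$1-\rho\lesssim(1+\alpha/L)^{-K},\tag{14}$$

uniformly in $L$ and in the initial condition. In particular, $T\to0$ and $p\to p_0$.

Now put $Y=(\alpha+L)T$. We have $\gamma=2/(\alpha+L)$ and $\chi_0=1$. Also, by (11),
$$\nu=\frac{2L\langle|y|\rangle}{pY}\,(1+o(1)).$$
Equation (13) therefore reads
$$\frac{dY}{d\ln(\alpha+L)}=\frac{2L\langle|y|\rangle}{p}\,(1+o(1))-(1+2\chi_1+o(1))\,Y .$$
Since $\Psi_0\le\langle|y|\rangle\le1+m$, the quantity $Y$ is bounded. Thus $\liminf\nu>0$, and the Lemma gives $\chi_1\to0$ and $\langle|y|\rangle\to\Psi_0$. It follows that $Y\to2L\Psi_0/p_0$. By (11), $\alpha\epsilon\to2L\Psi_0^2=4L/\pi$. ∎

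### 3.3 The graded rule

Define $I=\int\varphi(u)^2/\Phi(u)\,du\approx0.903$. Then $\Psi_0/I\approx0.883$ is the constant of [7].

**Theorem 2.** *There is a number $\tau_0$, depending only on $m$, with the following property. Use the uniform rule until $\alpha=\tau_0L$ and the graded rule afterwards. Then, for every $L$ and every set of clusters:*

*(i) for $0<\delta\le1/2$, one has $\epsilon\le\delta$ at all times $\alpha\ge K\,[1/\delta+L\ln(1/\delta)]$;*

*(ii) $\lim_{\alpha\to\infty}\alpha\,\epsilon=\Psi_0/I$.*

*Proof.* By (6), (9) and (11),

$$\sigma\asymp T,\qquad\langle|z|\rangle=\Psi_0+O(T),\qquad T\,n\cdot D=\kappa p\sigma^3[\langle zW(z)\rangle+O(T)].\tag{15}$$

For $T$ below a constant depending only on $m$, Appendix 5.1 gives the two parts of the noise (8):

$$Ef^2=\kappa^2p\sigma^3[\langle U(z)\rangle+O(T)],\qquad (L-1)\epsilon(1-\epsilon)EG^2\le\tfrac12\kappa(1-\kappa)\,p\sigma^3 .\tag{16}$$

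Here
$$U(z)=2\int_0^M\Psi(u)^2du+\int_0^{z_*}[\Psi(-u)^2-\Psi(u)^2]\,du .$$
The same appendix shows that

$$\Gamma\ge2\Psi_0,\qquad U(z)\le\Psi_0+2\int_0^{z_*}u\,\Gamma(u)\,du .\tag{17}$$

The bound on $U$ also exceeds $1/2$, so it bounds $\kappa U+(1-\kappa)/2$ as well. Therefore

$$\begin{aligned}
2zW-\kappa U-\frac{1-\kappa}2&\ge2\int_0^{z_*}(|z|-u)\,\Gamma(u)\,du-\Psi_0\\
&\ge2\Psi_0\,(2|z|z_*-z_*^2)-\Psi_0\\
&\ge2\Psi_0\,(2\Psi_0|z|-\Psi_0^2)-\Psi_0 .
\end{aligned}$$

The last step holds because $z_*$ maximizes $2|z|u-u^2$ over $0\le u\le M$, and $\Psi_0\le M$.

By (15), the average of the last line is $2\Psi_0^3-\Psi_0+O(T)$, and $2\Psi_0^3-\Psi_0>0.21$. From (10) we conclude that

$$\frac{dT^2}{d\alpha}\le-\frac15\,\kappa p\sigma^3\qquad\text{for }T\le T_0,\tag{18}$$

where $T_0$ depends only on $m$. By (14) we can choose $\tau_0$ so that $T\le T_0$ at the switching time. From then on $T$ decreases.

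Since $L\epsilon M^3\le8(1+L\epsilon)$, we have $\kappa\gtrsim1/(1+LT)$. Thus (18) implies
$$\frac{d}{d\alpha}\Big(\frac1T+L\ln\frac1T\Big)=-\frac{1+LT}{T^2}\,\frac{dT}{d\alpha}\gtrsim1 .$$
Together with $\epsilon\asymp T$, this proves (i).

For (ii), fix $L$. As $T\to0$ we have $M\to\infty$ and $\kappa\to1$. Since $U\ge2\int_0^1\Psi^2$, equation (16) gives $\liminf\nu>0$. By the Lemma, $y$ becomes standard normal, and (15) then gives $T/\sigma\to1$. So $z$ becomes standard normal too.

The functions $W$ and $U$ are bounded by polynomials, uniformly in $M$. Consequently
$$\langle zW\rangle\to\int\varphi\,\Gamma=2I,\qquad \langle U\rangle\to\int\sum_{t=\pm1}\Phi(tu)\,\Psi(tu)^2\,du=2I .$$
Equations (10), (15) and (16) now give $dT^2/d\alpha=-2Ip_0T^3(1+o(1))$. Hence $\alpha T\to1/(Ip_0)$, and $\alpha\epsilon\to\Psi_0/I$. ∎

### 3.4 Lower bounds

We now compare with arbitrary on-line Hebbian rules, meaning flows (7) with other choices of $F_l$. These choices may depend on $\alpha$ and on all order parameters, provided that $V$ is locally integrable in $\alpha$. Weight decay does not change the direction of $J$ and needs no separate treatment.

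Let the subscript $\perp$ denote the component orthogonal to all centres, and put $\beta=|B_\perp|$. We assume $\beta>0$, which for the data of [2] means $|\eta|<1$. The start is random, so that $J(0)\perp\mathcal E$.

**Theorem 3.**

*(a) If $F_l=s_lF(k)$ for an arbitrary function $F$, then $\liminf\alpha\epsilon\ge4L/\pi$.*

*(b) If each $F_l$ is an arbitrary function of $h_1,\dots,h_L$ and of all labels $t_1,\dots,t_L$, then $\liminf\alpha\epsilon\ge\Psi_0/I$. Moreover, $\epsilon\gtrsim\beta/(1+\alpha)$ at all times.*

*(c) If each $F_l$ is an arbitrary function of $h_1,\dots,h_L$ and $k$, then $\epsilon\gtrsim\beta\,e^{-K\alpha/L}$ at all times.*

Class (a) contains the AR-Hebb rule with any schedules, and the end-of-episode reward and penalty rules of [4]. Class (c) contains the rule of Theorem 2 and is contained in class (b). For fixed $m$ and $\beta$ and small $\delta$, every rule in class (c) therefore needs a time of order at least $1/\delta+L\ln(1/\delta)$ to reach error $\delta$.

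*Proof.* We first derive an inequality common to the three cases. Let $\ell=|J_\perp|$. By (7),
$$\frac{d\ell^2}{d\alpha}=2J_\perp\cdot D+V-\ell^2\,(2J\cdot D+V).$$
The Cauchy–Schwarz inequality gives $|v\cdot D|\lesssim|v|\sqrt V$. For $\ell^2\le1/2$ the right side is thus at least $V/2-O(\ell\sqrt V)\ge-O(\ell^2)$. So $\ell$ stays positive.

Write
$$B_\perp=\beta r\,J_\perp/\ell+\Delta\,g,\qquad \Delta=\beta\sqrt{1-r^2},$$
where $g$ is a unit vector orthogonal to $J$ and to the centres. Initially $\Delta=\beta$. From (7),
$$\frac{dr}{d\alpha}=\frac{\Delta\,g\cdot D}{\beta\ell}-\frac{rV}{2\ell^2}.$$
Completing the square in $\beta r/\ell$ gives

$$\frac{d\Delta^2}{d\alpha}=-\frac{2\beta r\Delta}{\ell}\,g\cdot D+\frac{\beta^2r^2}{\ell^2}\,V\ \ge\ -\Delta^2\,\mathcal I,\qquad \mathcal I=\frac{(g\cdot D)^2}{V},\tag{19}$$

with $\mathcal I=0$ if $V=0$.

Put $\zeta=g\cdot\xi$ and $b=\Delta(u+\zeta)$. Then $\zeta$ is standard normal and independent of $(h,u)$. Given $c$, the variable $\Delta u$ is normal with mean $B\cdot c$ and variance $1-\Delta^2$. For every fixed bounded, integrable $\Theta\ge0$ it follows that

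$$E\,\Theta(u)\lesssim\Delta,\qquad \frac{E\,\Theta(u)}{\Delta}\to p_0\int\Theta\quad(\Delta\to0).\tag{20}$$

Given $(h,u)$, the label is $+1$ with probability $\Phi(u)$, while $s$ is fixed. Hence
$$\epsilon_*\le\epsilon\le1-\epsilon_*,\qquad \epsilon_*=E\,\Phi(-|u|).$$
Here $\epsilon_*$ is the error of the vector $B-\Delta g$, so (9) gives $\epsilon_*\gtrsim\Delta$. By (20), $\epsilon_*/\Delta\to p_0\Psi_0$ as $\Delta\to0$.

Equation (19) says that $d(1/\Delta)/d\alpha\le\mathcal I/(2\Delta)$. Suppose that $\mathcal I/(2\Delta)$ is bounded by a function of $\Delta$ that tends to $H$ as $\Delta\to0$. Integration then gives $\limsup1/(\alpha\Delta)\le H$, and therefore

$$\liminf\alpha\epsilon\ge p_0\Psi_0/H .\tag{21}$$

It remains to bound $\mathcal I$.

**(a)** We have $sx=(s-t)/2$ and $E[s\zeta]=0$. Integration by parts gives $E[t\zeta]=2\Delta p_0$. Writing $k=x_l+k'$ as before,
$$g\cdot D=-\Delta p_0\,E[F(k'+1)-F(k')]=-\Delta p_0\,\frac{E[(k-L\epsilon)F(k)]}{L\epsilon(1-\epsilon)} .$$
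Since $V=EF(k)^2$, the Cauchy–Schwarz inequality gives
$$\mathcal I\le\frac{\Delta^2p_0^2}{L\epsilon_*(1-\epsilon_*)} .$$
Thus $H=p_0/(2L\Psi_0)$, and (21) proves (a).

**(b)** Let $\hat\zeta$ be the conditional mean of $\zeta_1$ given any information that determines $F_1$. By Cauchy–Schwarz and the symmetry between patterns, $\mathcal I\le E\hat\zeta^2$.

Reveal all $(h_l,u_l,t_l)$. Then $\hat\zeta=t_1\Psi(t_1u_1)$, so $\mathcal I\le E[\varphi(u)\Gamma(u)]$. By (20), $H=Ip_0$, and (21) gives the first claim. Also $\mathcal I\lesssim\Delta$, so $1/\Delta\le1/\beta+K\alpha$. This gives the second claim.

**(c)** Reveal all $(h_l,u_l)$ and $k$. For $l\ge2$ the label can be generated as follows: with probability $2\Phi(-|u_l|)$ toss a fair coin, and otherwise take $\operatorname{sign}u_l$. Reveal also which labels were tossed, but not the outcomes.

The number $j$ of tosses is binomial with parameters $(L-1,2\epsilon_*)$, and is independent of pattern 1. Given the revealed data, knowing $k$ amounts to knowing the sum $i$ of $x_1$ and $j$ fair bits.

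Let $P_j$ be the symmetric binomial distribution on $\{0,\dots,j\}$. Conditionally on the other revealed data, $E[\zeta_1x_1]=-s_1\varphi(u_1)$. The value $i$ thus has probability at least
$$\Phi(-|u_1|)\,[P_j(i-1)+P_j(i)]=2\Phi(-|u_1|)\,P_{j+1}(i),$$
and the integral of $\zeta_1$ over this event equals
$$-s_1\varphi(u_1)\,[P_j(i-1)-P_j(i)]=-2s_1\varphi(u_1)\,P_{j+1}(i)\,\frac{2i-j-1}{j+1}.$$
Under $P_{j+1}$, the mean square of $2i-j-1$ is $j+1$. Squaring, dividing by the probability and summing over $i$, we obtain
$$\mathcal I\le E\Big[\frac{2\varphi(u)^2}{\Phi(-|u|)}\Big]\,E\Big[\frac1{j+1}\Big]\lesssim\frac{\Delta}{L\epsilon_*}\lesssim\frac1L .$$
Here we used (20) and $E[1/(j+1)]\le1/(2L\epsilon_*)$. Now (19) gives $\Delta\ge\beta e^{-K\alpha/L}$. ∎

## 4 Summary and Discussion

The exponent $1/2$ found in [2] is not a limit of the AR-Hebb rule. The choice $\lambda=(1-1/L)\epsilon$ cancels the blind Hebbian drift exactly. With an annealed $a_2$, the error then falls as $4L/(\pi\alpha)$, and there is no threshold parameter to exceed. No rule of class (a), which treats the associations of a period alike, has a smaller constant.

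In [3], equal treatment of the associations was motivated by the indiscriminate nature of the feedback. Its price is a factor of about $1.44\,L$. The student's own fields indicate which answers are likely to be wrong. Once $L\epsilon\ll1$, concentrating the update on these answers removes the extra noise in (8) to leading order. The optimal learning time then depends on $L$ only through the additive term $L\ln(1/\delta)$. This does not conflict with the worst-case bound of [5], which concerns other data and another form of feedback.

The results assume independent patterns, unit cluster covariances and full recall, and the limit $N\to\infty$ is taken first. We give no finite-size corrections. Theorem 3 does not cover learners that store patterns. For isotropic data with full supervision, such learners can halve the constant but cannot improve the exponent [10].

## 5 Appendix

### 5.1 Expectation values

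**Proof of (9).** We have $\varphi(m)\le p\le\varphi(0)$. Project $\xi$ on the plane of $J$ and $B$. Its density is bounded below on the unit disc, and bounded above by $Ke^{-R^2/4}$ at radius $R$. The errors fill a double wedge of opening $\theta$, so $\epsilon\asymp\theta$.

The density of $b$ is at most $\varphi(0)$. So the event $|b|\le\epsilon/(4\varphi(0))$ has probability at most $\epsilon/2$, and $E[x|b|]\ge\epsilon^2/(8\varphi(0))$.

**Properties of $\Psi$.** Condition a standard normal variable to exceed $-u$. Its mean distance from that bound is $u+\Psi$, and its variance is $1+\Psi'$, where $\Psi'=-\Psi(u+\Psi)$. Hence $-1\le\Psi'\le0$. For $u\ge0$ this gives
$$0\le\Psi(-u)^2-\Psi(u)^2\le2u\,\Gamma(u),\qquad \Gamma(u)\le2\Psi_0+u .$$
In addition,
$$2\int_0^\infty\Psi^2\le2\varphi(0)\int_0^\infty\frac{\varphi}{\Phi^2}=\Psi_0 .$$

Comparing the Gaussian measure of a square with that of its inscribed disc gives $(2\Phi(u)-1)^2\ge1-e^{-u^2/2}$. Therefore $\Phi(u)\Phi(-u)\le e^{-u^2/2}/4$, and
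$$\Gamma(u)=\frac{\varphi(u)}{\Phi(u)\Phi(-u)}\ge2\Psi_0 .$$
These facts prove (17). They also give $\int_{-M}^M\Gamma^2\le9M^3$ for $M\ge1$.

**Proof of (11) and (16).** Given $c$, the field $h$ is independent of the components of $\xi$ orthogonal to $J$. Its density satisfies $|\varphi(h-J\cdot c)-\varphi(J\cdot c)|\le|h|$. For any function $X$ of $h$ and these components,

$$EX=p\,\Big\langle\int X\,dh\Big\rangle+O\Big(E\int|hX|\,dh\Big).\tag{22}$$

An error occurs exactly when $h$ lies between $0$ and $-Ty$. Taking $X=x$ gives the formula for $\epsilon$.

Since $f=sA+(t-s)G/2$ and $A$, $G$ are even,
$$\int f\,dh=\int_0^{Ty}G\,dh .$$
For the uniform rule this equals $\mu Ty$, and $\int|hf|\,dh=\mu T^2y^2/2$.

For the graded rule, $f=\kappa\sigma\,t\,\Psi(th/\sigma)$ on $|h|\le M\sigma$. Hence
$$\int f\,dh=\kappa\sigma^2W(z),\qquad \int f^2dh=\kappa^2\sigma^3U(z).$$
The remainders satisfy, uniformly in $M$,
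$$\int|hf|\,dh\lesssim\kappa\sigma^3(1+|z|^3),\qquad \int|h|f^2dh\lesssim\kappa^2\sigma^4(1+z^4).$$
Every moment of $z$ is bounded, because $\sigma\asymp T$.

Taking $X=(v\cdot\xi)f$ and $X=f^2$ in (22) gives the stated forms of $v\cdot D$ and $Ef^2$. The bound on $J\cdot D=E[hf]$ follows from the bounds on $\int|hf|\,dh$.

Finally, $M\sigma=O(T^{3/4})$ uniformly in $L$. For small $T$ we thus have
$$EG^2\le9\kappa^2\sigma^3M^3\,(p+M\sigma)\le10\,\kappa^2p\sigma^3M^3 .$$
Since $1-\kappa=20\kappa L\epsilon M^3$, this proves the second part of (16).

### 5.2 Self-averaging

Self-averaging in on-line learning was established in [11]. We give the argument for our rules, which also contain measured quantities.

Fix $L$ and a finite time interval. Suppose that the initial projection of $J$ on $\mathcal E$ converges to a point with $0\le\rho<1$. The solution of (7) stays in a compact set on which $|\rho|<1$. Near this set the right side of (7) is Lipschitz, for either rule. Indeed, it consists of Gaussian integrals with nondegenerate covariance of $(h,b)$, over regions whose boundaries depend smoothly on the parameters.

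Stop the finite-$N$ process when it leaves a small neighbourhood of this set, or when a measured value of $\epsilon$ or $p$ is wrong by more than a small number $\delta$. Until then the amplitudes are bounded. In this subsection, constants may depend on $L$ and on the compact set.

Within a period, $J$ moves by $O(N^{-1/2})$, independently of the patterns still to come. Each field therefore differs by $O(N^{-1/2})$, in every fixed moment, from its value at frozen weights. The fields have bounded densities, and $F_l$ is piecewise Lipschitz with finitely many jumps. Freezing the weights thus changes $F_l$ by $o(1)$ in mean square.

Also $\xi_l\cdot\xi_{l'}=N\delta_{ll'}+O(\sqrt N)$. Expanding the rescaling, we find that one period changes $v\cdot J$ by
$$\frac1N\sum_l\Big[F_l\,\big(v\cdot\xi_l-(v\cdot J)h_l\big)-\tfrac12(v\cdot J)F_l^2\Big]+O(N^{-3/2}).$$
Its conditional mean is $L/N$ times the right side of (7), up to $(O(\delta)+o(1))/N$. Its conditional second moment is $O(N^{-2})$. Over $O(N)$ periods, Doob's inequality makes the martingale part vanish uniformly. Gronwall's inequality then bounds the distance from the solution of (7) by $O(\delta)+o(1)$ in probability.

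It remains to control the measurements. With probability tending to one, no period moves the projection of $J$ by more than $N^{-3/4}$. The projection then moves by $O(N^{-1/4})$ in any window. The conditional means of the measured quantities are therefore within $o(1)$ of the current $\epsilon$ and $p$.

By Azuma's inequality, a window produces a further deviation $\delta/2$ with probability at most $2\exp(-\text{const}\cdot\delta^2N^{1/4})$. A union bound over the $O(N)$ windows shows that, with probability tending to one, the process is never stopped. Letting $\delta\to0$ proves uniform convergence in probability to the solution of (7).
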